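# Quasi-periodic solutions of nonlinear random Schrödinger equations via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction and statement of the theorem
2. Lattice equations and Lyapunov–Schmidt decomposition
3. Scales of the Newton scheme and a pasting lemma
4. Estimates in $\theta$
5. From $\theta$ to $\omega$: invertibility of $T$
6. Construction of $w_{s+1}$ and completion of the induction
7. Proof of the Theorem

Appendix: The linear random operator

## 1. Introduction and statement of the theorem

*The equation.*

This paper gives a short proof of the theorem of Bourgain and Wang [BW] on localized, time quasi-periodic solutions of
$$\mathrm i\,\partial_t u=(\epsilon\Delta+V)u+\delta|u|^{2p}u\qquad\text{on }\mathbb Z^d. \tag{1.1}$$
Here $p\ge1$ is an integer and $|\cdot|$ denotes the $\ell^1$ norm. The entry $\Delta(j,j')$ is $1$ if $|j-j'|=1$ and $0$ otherwise. The values $v_j$ of the potential $V$ are i.i.d., with a bounded, compactly supported density $g$.

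*The linear and the uncoupled equations.*

When $\delta=0$ and $\epsilon$ is small, Anderson localization [FS, AM] provides a basis of localized time periodic solutions. When $\epsilon=0$, the sites decouple. Fix distinct sites $\mathcal R=\{j_1,\dots,j_\nu\}$ and write $\mathbf 1_j$ for the unit vector at $j$. Then
$$\sum_{k=1}^\nu a_ke^{-\mathrm i\omega_kt}\mathbf 1_{j_k},\qquad \omega_k=v_{j_k}+\delta|a_k|^{2p}, \tag{1.2}$$
is a solution. The problem is to continue (1.2) to $\epsilon>0$. The outer potential $x=(v_j)_{j\notin\mathcal R}$ is kept fixed, and $\mathcal V=(v_{j_1},\dots,v_{j_\nu})$ is used to avoid resonances.

*A sketch of the construction.*

As in [BW], we solve for the Fourier coefficients of $u$ by a Newton scheme on growing boxes, and we add an auxiliary parameter $\theta$ to the linearized operator. The difficulty is to estimate the Green's functions. In [BW] this takes four tools:

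- semi-algebraic bounds on the number of resonant boxes;
- a matrix-valued Cartan theorem;
- a multiscale lemma on L-shaped regions, which recovers off-diagonal decay in the presence of resonant boxes;
- a decomposition lemma for semi-algebraic sets, which converts estimates in $\theta$ into estimates in $\omega$.

We replace all four by one argument. Let $\theta$ be complex. Around any point there is a small circle on which *no* box of the previous scale is resonant. On this circle a Neumann series bounds the Green's function of the large box, together with its off-diagonal decay. A Riesz projection shows that the circle encloses few poles. Once these poles are cancelled by a polynomial, the maximum principle carries the bound, *decay included*, to the interior. The same circle gives the estimate in $\omega$, by the argument principle.

Apart from textbook analysis, the only results we quote are the Wegner and Minami estimates for the linear operator.

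*Statement of the Theorem.*

Let $e_1,\dots,e_\nu$ be the standard basis of $\mathbb Z^\nu$ and $\mathcal S=\{(j_k,-e_k)\}_{k=1}^\nu$. Fix any closed cube $\mathcal I\subset\mathbb R^\nu$ containing $(\operatorname{supp}g)^\nu$. Throughout, $C$ denotes constants that depend only on $d,\nu,p,g,\mathcal R,\mathcal I$.

**Theorem.** *There are $\epsilon_0>0$ and a function $\kappa(\epsilon)$, tending to $0$ as $\epsilon\to0$, which depend only on these data and have the following property. For $0<\epsilon<\epsilon_0$ there is a set $X_\epsilon\subset\mathbb R^{\mathbb Z^d\setminus\mathcal R}$ with $\operatorname{Prob}X_\epsilon\ge1-\kappa(\epsilon)$ such that the following holds for all $x\in X_\epsilon$, all $0\le\delta\le1$, and all $a\in\mathbb C^\nu$ with $\max_k|a_k|\le1$.*

*There are a Cantor set $\mathcal G\subset\mathcal I$ with $\operatorname{mes}(\mathcal I\setminus\mathcal G)\le\kappa(\epsilon)$ and a $C^\infty$ map $\omega=\omega(\mathcal V)$ on $\mathbb R^\nu$ such that, for $\mathcal V\in\mathcal G$, equation (1.1) has a solution*
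$$u(j,t)=\sum_{n\in\mathbb Z^\nu}\hat u(j,n)e^{\mathrm in\cdot\omega t} \tag{1.3}$$
*satisfying, for $k=1,\dots,\nu$,*
$$\begin{aligned}
&\hat u(j_k,-e_k)=a_k,\\
&\sum_{(j,n)\notin\mathcal S}e^{|j|+|n|}|\hat u(j,n)|\le\tfrac12\sqrt\epsilon,\\
&\big|\omega_k-v_{j_k}-\delta|a_k|^{2p}\big|\le C\sqrt\epsilon\,(\epsilon+\delta).
\end{aligned} \tag{1.4}$$

**Corollary.** *For each such $\epsilon,\delta,a$, equation (1.1) has a solution (1.3) satisfying (1.4) with probability at least $1-C\kappa(\epsilon)$.*

*Comments on the parameters.*

If $\sum_k|a_k|\le\frac12$ and $\epsilon_0$ is small, then (1.4) gives $|\omega-\mathcal V|<\epsilon+\delta$, and the sum in (1.4) is less than $\sqrt{\epsilon+\delta}$. Since $g$ is bounded, the probability of $\mathcal V\notin\mathcal G$ is at most $C\kappa(\epsilon)$. So the Theorem contains the theorem of [BW], with their constant $c$ equal to $1$. It is slightly stronger, because neither $\delta$ nor $a$ has to be small. This comes from perturbing around (1.2), the anticontinuum limit of [MA].

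*Relation to earlier work.*

The question goes back to [FSW], and time periodic solutions were found in [AFS]. After [BW], Liu and Wang [LW] treated $d=1$ at arbitrary disorder, and [SW, LSZ] treated quasi-periodic potentials on $\mathbb Z^d$. These works also use Cartan estimates and semi-algebraic geometry. KAM proofs for related one-dimensional lattices are in [GYZ, HS].

The frame of our proof is that of Craig and Wayne [CW] and Bourgain [B1, B2]. From [BW] we keep the parameter $\theta$, the counting of resonances by a Diophantine condition, the use of logarithmically small boxes evaluated at an earlier approximation, and the extension by cutoffs. Treating part of the potential as an unknown is Moser's device [Mo]. Berti and Bolle [BB] solve each truncated equation exactly by a contraction, as we do. They also avoid semi-algebraic sets, for a forced equation, using a monotonicity of eigenvalues that we do not need.

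Zeros of determinants in a complex phase are tracked from scale to scale in [B1, CSZ]. Bounding a resolvent by the maximum principle is familiar in the theory of resonances [TZ]; see in particular [MRS, §6.3], where the contour is chosen to avoid the poles. The contribution here is to combine these two ideas in a norm that includes the off-diagonal decay (Lemmas 4.3, 4.4 and 5.1). We have not seen this done elsewhere.

## 2. Lattice equations and Lyapunov–Schmidt decomposition

Until Section 7 we assume $0<a_k\le1$. Let $\mathcal I'$ be the cube $\mathcal I$ enlarged by $2$ in every direction. The parameter is $\omega$, which ranges over the points of $\mathbb C^\nu$ within distance $1$ of $\mathcal I'$. The potential $\mathcal V$ is one of the unknowns.

*The equations.*

Sites are triples $\xi=(\sigma,j,n)\in\{\pm1\}\times\mathbb Z^d\times\mathbb Z^\nu$. We put $|\xi|=|j|+|n|$ and $|\xi-\xi'|=|j-j'|+|n-n'|$. A function $y$ of $\xi$ is a pair $(y_+,y_-)$, which will hold the Fourier coefficients of $u$ and $\bar u$.

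At the $2\nu$ *special sites* $\xi_k^\sigma=(\sigma,j_k,-\sigma e_k)$ the value of $y$ is prescribed, so we use these places to store the unknown potential. Given a function $w$ of $\xi$, define
$$y(\xi_k^\sigma)=a_k,\qquad y(\xi)=w(\xi)\ \text{ at all other sites},\qquad \lambda_k^\sigma=w(\xi_k^\sigma)/a_k,$$
$$V^\sigma_{j_k}=\omega_k-\delta a_k^{2p}+\lambda_k^\sigma,\qquad V_j^\sigma=v_j\ \text{ for }j\notin\mathcal R .$$
With $*$ denoting convolution in $n$, put
$$F(\omega,w)_\sigma=(n\cdot\omega)\,y_\sigma+\sigma\big[(\epsilon\Delta+V^\sigma)y_\sigma+\delta\,(y_+*y_-)^{*p}*y_\sigma\big]. \tag{2.1}$$
The equations $F=0$ at the special sites are the $Q$-equations, and the others are the $P$-equations. We solve them together. At $w=0$ we have $F(\omega,0)_\sigma=\sigma\epsilon\Delta y_\sigma$.

Let $(Jw)(\sigma,j,n)=w(-\sigma,j,-n)$. Then $F(\omega,Jw)=-JF(\omega,w)$. Suppose that $\omega$ and $w$ are real, that $w=Jw$ decays exponentially, and that $F(\omega,w)=0$. Then $\hat u=y_+$ defines a solution (1.3) of (1.1) with $v_{j_k}=V^+_{j_k}$.

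*The linearized operators.*

Let $T(\omega,w)=\partial_wF$. Let $A(\omega,w)$ be the derivative of the right side of (2.1) with respect to all entries of $y$, with $V^\pm$ frozen. The two matrices have the same columns, except that column $\xi_k^\sigma$ of $T$ is the restriction of $\sigma y/a_k$ to $\{\sigma\}\times\{j_k\}\times\mathbb Z^\nu$.

Let $Q(L)$ be the box of sites with $j\in[-L,L]^d$ and $n\in[-L,L]^\nu$. Write $A_L$ and $T_L$ for the restrictions to $Q(L)$. For $m\in\mathbb Z^\nu$, let $Q(L)+m$ be the box translated in $n$. Since $A-n\cdot\omega$ is a convolution in $n$,
$$\text{the restriction of $A$ to $Q(L)+m$ is a translate of }A_L+m\cdot\omega. \tag{2.2}$$

Let $A^0$ be $A(\omega,0)$ with the bonds of $\Delta$ that touch $\mathcal R$ deleted. Let $H_L$ be the restriction of $\epsilon\Delta+V$ to $[-L,L]^d\setminus\mathcal R$, and let $\Sigma_L$ be its spectrum. These depend only on $x$ and $\epsilon$.

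On the sites with $j\notin\mathcal R$, the matrix $A^0_L$ is the direct sum of the matrices $n\cdot\omega+\sigma H_L$. On each pair $(+,j_k,m-e_k)$, $(-,j_k,m+e_k)$, the matrix $A^0$ acts by the block
$$m\cdot\omega+b_k\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad b_k=p\delta a_k^{2p}. \tag{2.3}$$
The second term is nilpotent. A block cut by the boundary of a box leaves a single entry $m\cdot\omega\pm b_k$.

*Norms.*

Put $\alpha(n)=\prod_ka_k^{-|n_k|}$, so that $1\le\alpha(n+n')\le\alpha(n)\alpha(n')$. The only purpose of this weight is to make all estimates uniform in $a$. For vectors and matrices define
$$\|w\|_\gamma=\sum_\xi|w(\xi)|\,\alpha(n)e^{\gamma|\xi|},\qquad 
\|B\|_\gamma=\sup_{\xi'}\sum_\xi|B(\xi,\xi')|\,\alpha(n-n')e^{\gamma|\xi-\xi'|}.$$
We call the last sum the *size* of column $\xi'$. Define $\|B\|_\gamma^*$ in the same way, with $\alpha(n)/\alpha(n')$ in place of $\alpha(n-n')$.

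Both matrix norms are submultiplicative and nondecreasing in $\gamma$, and
$$\|B\|^*_\gamma\le\|B\|_\gamma,\qquad \|Bw\|_\gamma\le\|B\|_\gamma^*\|w\|_\gamma .$$
The unstarred norm is invariant under translation in $n$ and dominates the operator norm on $\ell^1$. For a matrix indexed by $j$ alone, we use the same definition with $n=n'$. We will often use the Neumann series bound
$$\|B^{-1}\|\le M,\quad\|B'-B\|\le(2M)^{-1}\quad\Longrightarrow\quad\|B'^{-1}\|\le2M. \tag{2.4}$$

**Lemma 2.1.** *Let $1\le\gamma\le2$ and $\|w\|_\gamma,\|w'\|_\gamma\le1$.*

(a) *The off-diagonal part of $A$ has norm at most $C$ in $\|\cdot\|_\gamma$, and that of $T$ has norm at most $C$ in $\|\cdot\|_\gamma^*$.*

(b) *$\|A_L(\omega,w)-A_L(\omega',w')\|_\gamma\le C\big(L|\omega-\omega'|+\|w-w'\|_\gamma\big)$. The same holds for $T_L$ in $\|\cdot\|_\gamma^*$.*

(c) *Column $\xi'$ of $A-A^0$ has size at most $C(\epsilon+\|w\|_\gamma)e^{-|j'|}$.*

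**Proof.** We have $\|y\|_\gamma\le C$ and $|\lambda_k^\sigma|\le\|w\|_\gamma$. At a fixed $j$, the norm $\sum_n|f(j,n)|\alpha(n)e^{\gamma|n|}$ is submultiplicative under $*$, and it is at most $e^{-|j|}\|f\|_\gamma$. The nonlinear term contributes to $A$ convolutions by products of $2p$ factors $y_\pm(j,\cdot)$. Telescoping these products gives the three claims for $A$.

In the special columns of $T$, the factor $1/a_k$ is cancelled by $1/\alpha(-\sigma e_k)=a_k$. So these columns have starred size at most $C\|y\|_\gamma$, and they are Lipschitz in $w$. ∎

## 3. Scales of the Newton scheme and a pasting lemma

*Scales.*

Let $q=30(d+\nu)$ and $\tau=11d+\nu+13$. Let $L_0$ be the largest integer with $\epsilon\le\exp(-5L_0^{q^2})$, so that $L_0\to\infty$ as $\epsilon\to0$. For $s\ge0$ put
$$L_{s+1}=L_s^q,\qquad\gamma_s=1+2^{-s},$$
$$r_s=e^{-L_s^{1/10}},\qquad M_s=e^{L_s^{1/4}},\qquad N_s=\big\lceil e^{L_s^{1/2}}\big\rceil,\qquad\rho_s=e^{-L_s}.$$
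Thus $\epsilon\le e^{-5L_2}$. The estimates in $\theta$ are made on the boxes $Q(L_s)$, and the equation is solved on the much larger boxes $Q(N_s)$.

We take $\epsilon_0$ so small that $L_0$ is large. All inequalities between scales below then hold for every $s$, by comparison of exponents and the bound $2^s\le L_s^{1/10}$.

*Good potentials and frequencies.*

Let $X_\epsilon$ be the set of $x$ with entries in $\operatorname{supp}g$ such that, for all integers $L\ge L_0$,
$$\text{the eigenvalues of $H_L$ are simple and at distance $\ge L^{-\tau}$ from $0$ and from each other,} \tag{3.1}$$
$$\|(H_L-z)^{-1}\|_3\le L^\tau/\operatorname{dist}(z,\Sigma_L)\quad\text{for all }z\in\mathbb C\setminus\Sigma_L. \tag{3.2}$$
By Lemma A of the Appendix, $\operatorname{Prob}X_\epsilon\ge1-C/L_0$. We fix $x\in X_\epsilon$.

Let $\Omega_0$ be the compact set of $\omega\in\mathcal I'$ such that, for all $L\ge L_0$,
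$$|(n\cdot\omega+\mu)-(n'\cdot\omega+\mu')|\ge L^{-\tau}\quad\text{for distinct }(n,\mu),(n',\mu')\in[-L,L]^\nu\times(\Sigma_L\cup\{0\}). \tag{3.3}$$
For $n=n'$ this is (3.1). The other cases exclude, for each $L$, at most $CL^{\nu+2d}$ slabs of measure at most $CL^{-\tau}$. Hence $\operatorname{mes}(\mathcal I'\setminus\Omega_0)\le C/L_0$.

*Pasting without resonances.*

The next lemma is the only resolvent expansion in the paper. It assumes that every site is nonresonant.

**Lemma 3.1.** *Let $1\le\gamma'<\gamma\le2$, $\|w\|_\gamma\le1$ and $L_0\le\ell\le L$. Let $B$ be either $A_L+\theta$, measured in the unstarred norms, or $T_L$, measured in the starred norms (in which case $\theta=0$). Suppose that each site $\xi'\in Q(L)$ is assigned one of two types.*

(i) *$\xi'$ lies in a set $Q'\subset Q(L)$, at distance at least $\ell/2$ from $Q(L)\setminus Q'$, and the restriction of $B$ to $Q'$ has an inverse of $\gamma$-norm at most $M$.*

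(ii) *$|j'|\ge\ell/2$ and $\|(\theta+n'\cdot\omega+\sigma'H_L)^{-1}\|_3\le M$.*

*Let $\tilde G$ be the matrix whose column $\xi'$ is the corresponding column of the inverse in* (i) *or* (ii), *extended by zero. If $\beta:=CMe^{-(\gamma-\gamma')\ell/2}\le\frac12$, then*
$$\|B^{-1}\|_{\gamma'}\le2M,\qquad\|B^{-1}-\tilde G\|_{\gamma'}\le2M\beta .$$

**Proof.** Clearly $\|\tilde G\|_{\gamma'}\le M$. Let $f$ be column $\xi'$ of $\tilde G$.

In case (i), $Bf-\mathbf 1_{\xi'}$ is supported in $Q(L)\setminus Q'$ and involves only off-diagonal entries of $B$. Its $\gamma$-size is at most $CM$ by Lemma 2.1(a). So its $\gamma'$-size is at most $\beta$.

In case (ii), $f$ is supported on sites $(\sigma',j,n')$ with $j\notin\mathcal R$, and $Bf-\mathbf 1_{\xi'}=(A-A^0)_Lf$. By Lemma 2.1(c), its size is at most
$$C\sum_j|f(\sigma',j,n')|\,e^{2|j-j'|}e^{-|j|}\le CMe^{-|j'|}\le\beta .$$

Hence $\|B\tilde G-I\|_{\gamma'}\le\beta\le\frac12$. Both claims follow from $B^{-1}=\tilde G(B\tilde G)^{-1}$ and $B^{-1}-\tilde G=B^{-1}(I-B\tilde G)$. ∎

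For a site with $|j'|<\ell/2$, the *standard box* is $Q(\ell)+m$, where $m$ is the point of $[-L+\ell,L-\ell]^\nu$ nearest to $n'$. It satisfies the geometric conditions in (i).

## 4. Estimates in $\theta$

In this section $\omega\in\Omega_0$ and $w$ are fixed, and $\theta$ is a complex variable.

**Definition.** The pair $(\omega,w)$ is *$s$-regular* if $\|w\|_{\gamma_s}\le1$ and there is a set $Z\subset\mathbb C$ with $\#Z\le\#Q(L_s)$ such that
$$\|(A_{L_s}(\omega,w)+\theta)^{-1}\|_{\gamma_s}\le M_s\qquad\text{whenever }\operatorname{dist}(\theta,Z)\ge r_s .$$

*The initial estimate.*

**Lemma 4.1.** *The pair $(\omega,0)$ is $1$-regular.*

**Proof.** Let $Z$ be the spectrum of $-A^0_{L_1}$, and let $\operatorname{dist}(\theta,Z)\ge r_1$. By (3.2) and (2.3),
$$\|(A^0_{L_1}+\theta)^{-1}\|_{2}\le L_1^\tau r_1^{-1}+Cr_1^{-2}\le M_1/2 .$$
Since $\|A(\omega,0)-A^0\|_2\le C\epsilon\le1/M_1$, we conclude by (2.4). ∎

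*The maximum principle.*

**Lemma 4.2.** *Let $B(z)$ be a square matrix, holomorphic near a closed disc $D$ of radius at most $\frac12$. Suppose that $\|B(z)^{-1}\|\le M$ on $\partial D$, in any norm, and that $\det B$ has at most $K$ zeros in $D$, counted with multiplicity. Let $0<r\le1$. Then*
$$\|B(z)^{-1}\|\le Mr^{-K}$$
*at every $z\in D$ whose distance from these zeros is at least $r$.*

**Proof.** Let $z_l$ be the zeros. By Cramer's rule, $\prod_l(z-z_l)\,B(z)^{-1}$ is holomorphic in $D$. Its norm is at most $M$ on $\partial D$, hence also in $D$. ∎

*A circle without resonances.*

The next lemma is the main step. In it and in Lemmas 4.4 and 5.1 we write
$$\ell=L_s,\qquad L=L_{s+1},\qquad R=\tfrac15L^{-\tau},\qquad K=L^{1/10}.$$

**Lemma 4.3.** *Let $(\omega,w)$ be $s$-regular, with $s\ge1$. Every $\theta_0\in\mathbb C$ is the center of a closed disc $D$, with radius in $[R,2R]$, such that*

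(a) *$\|(A_L+\theta)^{-1}\|_{\gamma_{s+1}}\le2M_s$ for $\theta\in\partial D$;*

(b) *$\det(A_L+\theta)$ has at most $K$ zeros in $D$, counted with multiplicity.*

**Proof.** Consider the points
$$\zeta-m\cdot\omega\quad(\zeta\in Z),\qquad -n\cdot\omega-\sigma\mu\quad(\mu\in\Sigma_L,\ \sigma=\pm1), \tag{4.1}$$
where $m,n\in[-L,L]^\nu$. There are at most $L^C$ of them, and $2r_sL^C<R$. So we can choose the radius in such a way that $\partial D$ is at distance at least $r_s$ from all of them.

Let $\theta\in\partial D$. Every site with $|j'|<\ell/2$ is of type (i) with its standard box and $M=M_s$, by (2.2) and $s$-regularity. Every other site is of type (ii), by (3.2) and $L^\tau/r_s\le M_s$. We apply Lemma 3.1 with $\gamma=\gamma_s$ and $\gamma'=\gamma_{s+1}$, so that
$$\beta=CM_s\exp(-2^{-s-2}\ell)\le(4M_s)^{-1}.$$
This gives (a). It also gives $\|(A_L+\theta)^{-1}-\tilde G(\theta)\|_{\gamma_{s+1}}\le\frac12$ on $\partial D$.

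To prove (b), put
$$P=\frac1{2\pi\mathrm i}\oint_{\partial D}(A_L+\theta)^{-1}d\theta,\qquad\tilde P=\frac1{2\pi\mathrm i}\oint_{\partial D}\tilde G(\theta)\,d\theta .$$
Then $P$ is a Riesz projection of $-A_L$, and its rank is the number of zeros in (b). Since $\|P-\tilde P\|<1$ on $\ell^1$, the matrix $\tilde P$ is injective on the range of $P$. So it suffices to show that $\operatorname{rank}\tilde P\le K$. Note that $D$ has diameter less than $L^{-\tau}$.

*Columns of type* (i). By (3.3), each $\zeta\in Z$ satisfies $\zeta-m\cdot\omega\in D$ for at most one $m$. Hence $Z-m\cdot\omega$ meets $D$ for at most $\#Z$ values of $m$. For any other $m$, all of $D$ is at distance at least $r_s$ from $Z-m\cdot\omega$. The inverse on $Q(\ell)+m$ is then holomorphic in $D$, and its integral vanishes. So at most $\#Z\cdot\#Q(\ell)$ columns of $\tilde P$ of type (i) are nonzero.

*Columns of type* (ii). These are columns of the Riesz projection of $-\bigoplus_{\sigma,n}(n\cdot\omega+\sigma H_L)$ for the disc $D$. By (3.1) and (3.3), this projection has rank at most $2$, since $D$ contains at most one eigenvalue for each $\sigma$.

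Altogether, $\operatorname{rank}\tilde P\le(\#Q(\ell))^2+2\le\ell^{3(d+\nu)}=K$. ∎

*The iteration.*

**Lemma 4.4.** *Let $(\omega,w)$ be $s$-regular, with $s\ge1$. If $\|w'\|_{\gamma_{s+1}}\le1$ and $\|w'-w\|_{\gamma_{s+1}}\le e^{-L}$, then $(\omega,w')$ is $(s+1)$-regular.*

**Proof.** Let $Z'$ be the spectrum of $-A_L(\omega,w)$, and let $\operatorname{dist}(\theta_0,Z')\ge r_{s+1}$. Apply Lemma 4.2 at the center of the disc from Lemma 4.3. This gives
$$\|(A_L(\omega,w)+\theta_0)^{-1}\|_{\gamma_{s+1}}\le2M_sr_{s+1}^{-K}=2M_se^{L^{1/5}}\le M_{s+1}/2 .$$
By Lemma 2.1(b) and (2.4), replacing $w$ by $w'$ at most doubles this bound. ∎

## 5. From $\theta$ to $\omega$: invertibility of $T$

*The induction hypotheses.*

We construct compact sets $\Omega_0\supset\Omega_1\supset\cdots$ and functions $w_s(\omega)$, starting from $w_0=0$. Let $U_s$ be the open $\rho_s$-neighborhood of $\Omega_s$ in $\mathbb C^\nu$. For $s\ge1$ we require the following.

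**(H1)** $w_s$ is holomorphic on $U_s$, takes values in the vectors supported in $Q(N_s)$, and solves $F(\omega,w_s)=0$ on $Q(N_s)$. It satisfies $Jw_s=w_s$, and it is real for real $\omega$.

**(H2)** $\|w_s-w_{s-1}\|_{\gamma_{s+1}}\le\sqrt\epsilon\,e^{-L_{s+1}}$ on $U_s$.

**(H3)** $\|T_{N_s}(\omega,w_s(\omega))^{-1}\|^*_{\gamma_{s+1}}\le\exp(L_s^{3/4})$ for $\omega\in\Omega_s$.

**(H4)** $(\omega,w_{s-1}(\omega))$ is $s$-regular for $\omega\in\Omega_s$, and $\operatorname{mes}(\Omega_{s-1}\setminus\Omega_s)\le C/N_s$.

In this section and the next, we assume these up to stage $s$ and prove them at stage $s+1$. Summing (H2) gives
$$\|w_s\|_{\gamma_{s+1}}\le\tfrac12\sqrt\epsilon\quad\text{on }U_s. \tag{5.1}$$

*Small boxes far from the origin.*

When $m$ is large, a tiny change of $\omega$ moves $\theta=m\cdot\omega$ around the circle of Lemma 4.3 and hardly changes $A_L$. To exploit this we use $w_{s-1}$, whose domain of analyticity is wider than that of $w_s$. A singular matrix is understood to have an inverse of infinite norm.

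**Lemma 5.1.** *Let $s\ge1$ and $\hat A(\omega)=A_L(\omega,w_{s-1}(\omega))$. For each $m\in\mathbb Z^\nu$ with $|m|\ge N_s/4$, the set of $\omega\in\Omega_s$ for which*
$$\|(\hat A(\omega)+m\cdot\omega)^{-1}\|_{\gamma_{s+1}}>\exp(L^{2/3}) \tag{5.2}$$
*is relatively open and has measure at most $N_{s+1}^{-\nu-1}$.*

**Proof.** Openness follows from continuity. Choose $k$ with $|m_k|\ge N_s/(4\nu)$. Fix $\omega^*\in\Omega_s$, and for $|z|\le1$ put
$$\omega(z)=\omega^*+\frac z{m_k}e_k,\qquad B(z)=\hat A(\omega(z))+m\cdot\omega^*+z,\qquad B_0(z)=\hat A(\omega^*)+m\cdot\omega^*+z .$$
Then $B(z)$ is the matrix in (5.2) at $\omega=\omega(z)$. Since $|\omega(z)-\omega^*|\le4\nu/N_s\le\rho_{s-1}/2$, it is holomorphic in $z$. Cauchy's estimate for $w_{s-1}$ and Lemma 2.1(b) give
$$\|B(z)-B_0(z)\|_{\gamma_{s+1}}\le C(L+\rho_{s-1}^{-1})/N_s\le(4M_s)^{-1}.$$

By (H4), Lemma 4.3 applies with $\theta_0=m\cdot\omega^*$. It gives a disc $D$ in the $z$-plane, centered at $0$ and with radius in $[R,2R]$, on whose boundary $\|B_0^{-1}\|_{\gamma_{s+1}}\le2M_s$. Moreover, $\det B_0$ has at most $K$ zeros in $D$.

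By (2.4), each matrix $B_0+t(B-B_0)$ with $0\le t\le1$ is invertible on $\partial D$, with inverse of norm at most $4M_s$. By the argument principle, $\det B$ therefore also has at most $K$ zeros in $D$.

Now apply Lemma 4.2 with $r=N_{s+1}^{-\nu-2}$. For all $z\in[-R,R]$ outside a set of length at most $2Kr$,
$$\|B(z)^{-1}\|_{\gamma_{s+1}}\le4M_sr^{-K}\le4M_s\exp(CL^{3/5})\le\exp(L^{2/3}).$$

On any line parallel to $e_k$, the set $\Omega_s$ is covered by at most $C|m_k|/R$ segments of half-length $R/|m_k|$ centered at its own points. (Take a maximal separated subset.) In each segment, (5.2) holds on a set of length at most $2Kr/|m_k|$. By Fubini's theorem, the total measure is at most $CKr/R\le N_{s+1}^{-\nu-1}$. ∎

*The large box.*

**Lemma 5.2.** *Let $s\ge0$. There is a compact set $\Omega_{s+1}\subset\Omega_s$ such that* (H4) *holds at stage $s+1$ and*
$$\|T_{N_{s+1}}(\omega,w_s(\omega))^{-1}\|^*_{\gamma_{s+2}}\le4\exp(L_{s+1}^{2/3})\qquad(\omega\in\Omega_{s+1}). \tag{5.3}$$

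**Proof.** The regularity required in (H4) follows from Lemma 4.1 if $s=0$, and from Lemma 4.4 and (H2) if $s\ge1$. Write $N=N_{s+1}$. By (3.2) and (3.3),
$$\|(n\cdot\omega+\sigma H_N)^{-1}\|_3\le N^{2\tau}\qquad(n\in[-N,N]^\nu,\ \sigma=\pm1). \tag{5.4}$$

*The case $s=0$.* Remove from $\Omega_0$ those $\omega$ for which $|m\cdot\omega\pm b_k|<N^{-\tau}$ for some $k$ and some nonzero $m\in[-N-1,N+1]^\nu$. This costs measure at most $C/N$.

Up to an error of norm $C\epsilon$, the matrix $T_N(\omega,0)$ equals $A^0_N$ with the blocks $m=0$ of (2.3) replaced by $\operatorname{diag}(1,-1)$. The latter matrix has an inverse of norm at most $CN^{2\tau}$, by (5.4), (3.3) and the condition just imposed. So (5.3) follows from (2.4).

*The case $s\ge1$.* Remove from $\Omega_s$ the sets of Lemma 5.1 for all $m\in[-N,N]^\nu$ with $|m|\ge N_s/4$. This costs measure at most $C/N$. We apply Lemma 3.1 to $T_N(\omega,w_s)$, with
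$$\ell=L_{s+1},\qquad\gamma=\gamma_{s+1},\qquad\gamma'=\gamma_{s+2},\qquad M=2\exp(\ell^{2/3}).$$
There are three kinds of sites.

- Sites with $|j'|\ge\ell/2$ are of type (ii), by (5.4).
- Sites with $|j'|<\ell/2$ and $|n'|\le N_s/2$ are of type (i) with $Q'=Q(N_s)$, by (H3).
- Every remaining site is of type (i) with its standard box $Q(\ell)+m$. Indeed, $|m|\ge N_s/4$, so this box contains no special site, and $T=A$ on it. By (2.2) and the choice of $\Omega_{s+1}$, the inverse on this box has norm at most $M/2$ when evaluated at $w_{s-1}$. By (H2), Lemma 2.1(b) and (2.4), it has norm at most $M$ at $w_s$.

Since $\beta=CM\exp(-2^{-s-3}\ell)\le\frac12$, Lemma 3.1 gives (5.3). ∎

## 6. Construction of $w_{s+1}$ and completion of the induction

Let $s\ge0$. In this section $N=N_{s+1}$, $\gamma=\gamma_{s+2}$, and
$$M=8\exp(L_{s+1}^{2/3}),\qquad\eta=\sqrt\epsilon\,e^{-2L_{s+2}}.$$

*Complex frequencies.* Each $\omega\in U_{s+1}$ is within $\rho_{s+1}$ of a point of $\Omega_{s+1}$. By Cauchy's estimate and Lemma 2.1(b), the matrix $B(\omega)=T_N(\omega,w_s(\omega))$ changes between these two points by at most
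$$C(N+\rho_s^{-1})\rho_{s+1}\le1/M .$$
So (5.3) and (2.4) give $\|B(\omega)^{-1}\|_\gamma^*\le M$ on $U_{s+1}$.

*The error.* We claim that $\|F(\omega,w_s)\|_\gamma\le\eta$. For $s=0$ this holds because $\|F(\omega,0)\|_2\le C\epsilon$ and $\epsilon\le e^{-5L_2}$.

For $s\ge1$, the vector $F(\omega,w_s)$ vanishes on $Q(N_s)$. Outside this box it equals $\int_0^1T(\omega,tw_s)w_s\,dt$, and only off-diagonal entries of $T$ contribute. By Lemma 2.1(a) and (5.1), its $\gamma_{s+1}$-norm is at most $C\sqrt\epsilon$. Hence
$$\|F(\omega,w_s)\|_\gamma\le C\sqrt\epsilon\,\exp(-2^{-s-2}N_s)\le\eta .$$

*The correction.* For $h$ supported in $Q(N)$, consider the map
$$h\longmapsto h-B(\omega)^{-1}\big[F(\omega,w_s+h)\big]_{Q(N)} ,$$
where the bracket denotes restriction to $Q(N)$. It sends $0$ to a vector of norm at most $M\eta$. On the ball $\|h\|_\gamma\le2M\eta$, its derivative has norm at most $CM^2\eta\le\frac12$, by Lemma 2.1(b). So it has a unique fixed point $h$ in this ball. We put $w_{s+1}=w_s+h$.

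The fixed point is a uniform limit of holomorphic iterates, so it is holomorphic in $\omega$. The vector $Jh$ solves the same truncated equation in the same ball, and so does $\bar h$ when $\omega$ is real. Uniqueness therefore gives the symmetries in (H1).

Next, (H2) holds because $2M\eta\le\sqrt\epsilon\,e^{-L_{s+2}}$. Finally, (H3) follows from Lemma 2.1(b) and (2.4), because $2M\le\exp(L_{s+1}^{3/4})$. Since (H4) was proved in Lemma 5.2, the induction is complete.

## 7. Proof of the Theorem

*The solution.* Let $\Omega=\bigcap_s\Omega_s$. By (H4), $\operatorname{mes}(\mathcal I'\setminus\Omega)\le C/L_0$. For $\omega\in\Omega$, the vectors $w_s$ converge in $\|\cdot\|_1$ to a real vector $w=Jw$ with $\|w\|_1\le\frac12\sqrt\epsilon$. By (H1), $F(\omega,w)=0$.

By Section 2, $\hat u=y_+$ gives a solution of (1.1) with
$$v_{j_k}=\omega_k-\delta a_k^{2p}+\lambda_k(\omega),\qquad\lambda_k=w(\xi_k^+)/a_k .$$
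The first two lines of (1.4) hold by construction. For the third, the equation at $\xi_k^+$ reads
$$-a_k\lambda_k=\epsilon(\Delta y_+)(j_k,-e_k)+\delta\Big[\big((y_+*y_-)^{*p}*y_+\big)(j_k,-e_k)-a_k^{2p+1}\Big].$$
Both terms on the right vanish at $w=0$, and the weight $\alpha$ at this site is $1/a_k$. So the right side is at most $C(\epsilon+\delta)a_k\|w\|_1$ in absolute value. Therefore $|\lambda_k|\le C\sqrt\epsilon\,(\epsilon+\delta)$.

*The frequency map.* Let $\lambda^{(s)}_k=w_s(\xi_k^+)/a_k$. Choose smooth cutoffs $\chi_s$ on $\mathbb R^\nu$ that equal $1$ on $\Omega_s$, are supported within $\rho_s/2$ of $\Omega_s$, and satisfy $\|\chi_s\|_{C^l}\le C_l\rho_s^{-l}$. Then
$$\lambda=\sum_{s\ge1}\chi_s\,\big(\lambda^{(s)}-\lambda^{(s-1)}\big)$$
extends $\lambda$ from $\Omega$ to $\mathbb R^\nu$. By (H2) and Cauchy's estimates, for every $l$,
$$\|\lambda\|_{C^l}\le C_l\sqrt\epsilon\sum_{s\ge1}e^{lL_s-L_{s+1}}\le C_l'\sqrt\epsilon. \tag{7.1}$$

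Hence $\Psi(\omega)=\omega-(\delta a_k^{2p})_k+\lambda(\omega)$ is a $C^\infty$ diffeomorphism of $\mathbb R^\nu$. Its Jacobian is at most $2$, and $\Psi^{-1}(\mathcal I)\subset\mathcal I'$. Put
$$\omega(\mathcal V)=\Psi^{-1}(\mathcal V),\qquad\mathcal G=\mathcal I\cap\Psi(\Omega).$$
Then $\mathcal G$ is compact and $\operatorname{mes}(\mathcal I\setminus\mathcal G)\le C/L_0$.

*General amplitudes.* If $a_k=|a_k|e^{-\mathrm i\phi_k}\ne0$ for all $k$, solve the problem for the amplitudes $|a_k|$ and multiply $\hat u(j,n)$ by $e^{\mathrm in\cdot\phi}$.

If some $a_k$ vanish, approximate $a$ by vectors with nonzero entries, and recall that no constant depends on $a$. Along a subsequence, the maps $\Psi$ converge in $C^\infty_{\rm loc}$ by (7.1), and the sets $\mathcal G$ converge in the Hausdorff metric. The limit set obeys the same measure bound, since measure is upper semicontinuous under this convergence. At each of its points we obtain a solution by passing to the limit, because (1.4) confines the coefficients $\hat u$ to a compact subset of $\ell^1$.

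*The Cantor set.* Remove from $\mathcal G$ an open set of measure at most $1/L_0$ that contains all points with a rational coordinate. Then pass to the perfect kernel, which discards only countably many points. What remains is a Cantor set. This proves the Theorem, with $\kappa(\epsilon)=C/L_0$. ∎

For the Corollary, the same compactness shows that the set of $V\in(\operatorname{supp}g)^{\mathbb Z^d}$ admitting a solution that satisfies (1.4) is closed, hence measurable. Now apply Fubini's theorem. ∎

## Appendix: The linear random operator

For a finite set $\Lambda\subset\mathbb Z^d$, let $H_\Lambda$ be the restriction of $\epsilon\Delta+V$ to $\Lambda$. The estimates of Wegner [We] ($l=1$) and Minami [Mi] ($l=2$) state that, for every interval $I$,
$$\operatorname{Prob}\{H_\Lambda\text{ has at least $l$ eigenvalues in }I\}\le\big(\pi\|g\|_\infty\,|I|\,\#\Lambda\big)^l. \tag{A1}$$
Eigenvalues are counted with multiplicity. See [CGK, §2] for this form.

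**Lemma A.** *If $\epsilon$ is small and $L$ is large, then (3.1) and (3.2) hold with probability at least $1-CL^{-2}$.*

**Proof.** Let $h=L^{-2d-2}$. Cover the bounded range of the spectrum by $C/h$ intervals of length $2h$, so that any two points within distance $h$ lie in one of them. Apply (A1) with $l=2$ to these intervals, and with $l=1$ to $[-h,h]$. Outside an event of probability $CL^{-2}$, the eigenvalues of $H_L$ are then simple and at distance at least $h$ from $0$ and from each other. This gives (3.1).

For (3.2) we use the fractional moment argument of [AM], in the recursive form of [H]. Let $G_\Lambda=(H_\Lambda-z)^{-1}$ with $z\notin\mathbb R$. We have $G_\Lambda(j,j)=(v_j-\zeta)^{-1}$, where $\zeta$ does not depend on $v_j$. For $j\ne j'$,
$$G_\Lambda(j,j')=-\epsilon\,G_\Lambda(j,j)\sum_{j''\in\Lambda,\ |j''-j|=1}G_{\Lambda\setminus\{j\}}(j'',j'),$$
and the sum does not depend on $v_j$. Let
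$$C_g=\sup_{\zeta\in\mathbb C}\int|v-\zeta|^{-1/2}g(v)\,dv<\infty,$$
and assume $2dC_g\sqrt\epsilon\le e^{-2}$. Integrating first in $v_j$ and using induction on $\#\Lambda$, we get
$$\mathbb E\,|G_\Lambda(j,j')|^{1/2}\le C_ge^{-2|j-j'|}.$$

Take $\Lambda=[-L,L]^d\setminus\mathcal R$. Fix a disc $\mathbb D\subset\mathbb C$ that contains the $1$-neighborhood of every possible spectrum. With $d^2z$ denoting area measure, the random variable
$$Y=\sum_{j,j'\in\Lambda}e^{\frac32|j-j'|}\int_{\mathbb D}|G_\Lambda(j,j')|^{1/2}\,d^2z$$
has mean at most $CL^d$. So $Y\le L^{d+2}$ outside an event of probability $CL^{-2}$.

Suppose that neither exceptional event occurs, and let $P_\mu$ be the eigenprojection for $\mu\in\Sigma_L$. The function $(\mu-z)G_\Lambda(j,j')$ is holomorphic in $|z-\mu|<h$ and equals $P_\mu(j,j')$ at the center. The square root of its modulus is subharmonic, so
$$|P_\mu(j,j')|^{1/2}\le h^{-2}\int_{\mathbb D}|G_\Lambda(j,j')|^{1/2}\,d^2z .$$
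It follows that $\|P_\mu\|_3\le(h^{-2}Y)^2\le L^{10d+12}$. Summing $P_\mu/(\mu-z)$ over the at most $CL^d$ eigenvalues gives (3.2). ∎
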